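\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{comments}[theorem]{Comments}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{assumptions*}{Assumptions}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\mmod}{m^{\mathrm{mod}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
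\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The NLS transition zone: a short proof]{The focusing NLS equation with step-like oscillating background: a short proof of the asymptotics in a transition zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutet de Monvel, Lenells, and Shepelsky found the first two terms of the long-time asymptotics for the focusing nonlinear Schr\"odinger shock problem near a ray on which two branch points of a genus $3$ surface merge. We give a short proof of their theorem. The steepest descent analysis is carried out with a phase of genus $1$, which has three simple saddle points and no moving branch points. It consists of one transformation and one local model, and the local model reproduces the jumps exactly. The genus $3$ parameters are restored at the end by comparing two cubic polynomials. The proof gives a smaller error term and corrects a sign in the second term.
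\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q(x,t)$ solve the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\ii q_t+q_{xx}+2\abs{q}^2q=0,\qquad x\in\R,\quad t\geq0,
\end{equation}
with an initial profile that joins two plane waves:
\begin{equation}\label{eq:step}
q(x,0)\sim A_j\eul^{\ii\phi_j}\eul^{-2\ii B_jx},\qquad x\to(-1)^j\infty,\quad j=1,2.
\end{equation}
Here $A_j>0$, and we are in the shock case $B_1<B_2$.

The large $t$ behavior along a ray $\xi=x/t$ can be studied by applying the steepest descent method of Deift and Zhou \cite{DZ93}, together with a $g$-function \cite{DVZ94}, to an associated Riemann--Hilbert (RH) problem. Buckingham and Venakides \cite{BV07} did this for a family of symmetric shocks. Boutet de Monvel, Lenells, and Shepelsky found further scenarios \cite{BLS21}, some of which contain sectors of genus $3$ \cite{BLS22}. In such a sector the Riemann surface is branched at the fixed points $E_j=B_j+\ii A_j$, at two moving points $\alpha(\xi)$ and $\beta(\xi)$, and at their conjugates. The moving points can collide at some $\xi=\xi_0$. The same authors showed in \cite{BLS25} that near this ray $q$ is an elliptic wave plus an explicit decaying correction.

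The proof in \cite{BLS25}, which is the only one known to us, keeps the genus $3$ $g$-function throughout. Six transformations lead to a contour with sixteen arcs near $\beta$. After three more transformations and an approximation of the phase, the jumps on these arcs are compared with those of a model related to Painlev\'e IV. A different local model, taken from \cite{BLS22}, is used at the real critical point. We shorten the argument in three ways.
\begin{enumerate}[(i)]
\item We use a phase of genus $1$, also for $\xi\neq\xi_0$. It is analytic at its saddle points, and $\alpha$ never enters the RH problem. The two phases are compared in an elementary lemma.
\item We write down the final RH problem at once, by choosing two Jost columns in each region. Apart from the two fixed cuts, its contour consists of two curves that cross three times.
\item All three crossings are treated with the classical parabolic cylinder model. We let its parameters depend on the spectral variable, so that no jump has to be estimated inside the disks. Taking disks of radius $1/\ln t$ keeps the correct power of $t$ in the error.
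\end{enumerate}

The ingredients have precedents. A genus $1$ phase is used for the central sector in \cite{BV07}. The parabolic cylinder model goes back to Its \cite{Its81}; see also \cite{DZ93}. Parametrices that match the jumps exactly by means of variable parameters were used by Kitanine, Kozlowski, Maillet, Slavnov, and Terras \cite{KKMST} and by Kozlowski \cite{Ko11}. It is well known that opening a lens amounts to changing Jost columns, and shrinking disks are a standard device. The scalar functions and the global parametrix below are those of \cite{BLS25}, since they occur in the statement, but we prove what we need about them. From \cite{BLS21,BLS22} we take only the direct scattering theory and the definition of the $g$-function.

\subsection{The transition zone}
Let $r$ be the reflection coefficient and $r^*(k)=\overline{r(\bar k)}$. The size of the correction is governed by the complex number
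\[
\tilde\nu=\tilde\nu(\xi)=\frac1{2\pi}\ln\bigl(1+r(\beta)r^*(\beta)\bigr),
\]
whose branch is specified in Section~\ref{sec:g}. As in \cite{BLS25}, we suppose that $\tilde\nu_0=\tilde\nu(\xi_0)$ satisfies $\abs{\Im\tilde\nu_0}<1/2$. Fix $\xi_0'>\xi_0$ in the genus $3$ sector adjacent to $\xi_0$, and fix $K,\delta,T>0$. The transition zone is
\begin{equation}\label{eq:S}
\mathbb S=\Bigl\{(x,t)\Bigm|\xi_0\le\xi\le\xi_0',\ t\geq T,\ \abs{\alpha-\beta}<Kt^{-\frac{1+\abs{\Im\tilde\nu_0}}2-\delta}\Bigr\}.
\end{equation}

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the results and compares them with \cite{BLS25}. Section~\ref{sec:prelim} fixes the assumptions and introduces the two phases and a scalar function. The transformation is made in Section~\ref{sec:transform}, and the parametrices are built in Sections~\ref{sec:global} and~\ref{sec:local}. Section~\ref{sec:final} completes the proofs. The local model is solved in the appendix.

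\section{Main result}\label{sec:main}

The symmetries of \eqref{eq:nls} allow us to take $B_1=-1$, $B_2=1$, and $\phi_2=0$; we write $\phi=\phi_1$. We consider a smooth solution in the class of \cite{BLS21}: for each $t$, its difference from the corresponding plane wave solution is integrable on each half-line. As in \cite{BLS25}, equality holds in \eqref{eq:step} for $\abs x>C_0$. Assumptions (A1)--(A3) of Section~\ref{sec:g} are in force throughout.

\begin{theorem}\label{thm:main}
As $t\to+\infty$, uniformly for $(x,t)\in\mathbb S$,
\begin{equation}\label{eq:main}
q(x,t)=Q_0+\frac{Q_1}{\sqrt t}+\ord\bigl(t^{2\abs{\Im\tilde\nu}-1}\ln t+t\abs{\alpha-\beta}^2\bigr).
\end{equation}
With $\Xi=tg^{(0)}+\tilde h(\infty)$ and $\tilde v=-(t\Omega_1+\omega_1)/\pi$, the coefficients are as follows.
\begin{enumerate}[\textbullet]
\item The leading term is
\[
Q_0=\eul^{2\ii\Xi}(A_1+A_2)\frac{\tilde\Theta(\tilde\varphi(\infty^+)+\tilde d)\,\tilde\Theta(\tilde\varphi(\infty^+)-\tilde v-\tilde d)}{\tilde\Theta(\tilde\varphi(\infty^+)+\tilde v+\tilde d)\,\tilde\Theta(\tilde\varphi(\infty^+)-\tilde d)}.
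\]
\item The second coefficient is
\[
Q_1=2\ii\eul^{2\ii\Xi}\Bigl((T_\mu)_{12}+(T_\beta)_{12}-\overline{(T_\beta)_{21}}\Bigr).
\]
\item For $z\in\{\mu,\beta\}$, with $\Lambda_z=\cD_z\,t^{\ii n/2}\eul^{-\ii tg_+(z)}$,
\begin{equation}\label{eq:T}
T_z=\frac1{\psi_z}\,\mmod(z)\Lambda_z^{\sigma_3}
\begin{pmatrix}-\ii ny_z&\mm_{12}\,\eul^{-y_z^2}\\ \mm_{21}\,\eul^{y_z^2}&\ii ny_z\end{pmatrix}
\Lambda_z^{-\sigma_3}\mmod(z)^{-1}.
\end{equation}
\end{enumerate}
The quantities $\mu,g,g^{(0)},\Omega_1,\psi_z,y_z$ are defined in Section~\ref{sec:g}, the quantities $\tilde h,\omega_1,\cD_z$ in Section~\ref{sec:D}, and $\tilde\Theta,\tilde\varphi,\tilde d,\mmod$ in Section~\ref{sec:global}. The numbers $n,\mm_{12},\mm_{21}$ are given by \eqref{eq:stokes} and \eqref{eq:m}, evaluated at $k=z$.
\end{theorem}

We deduce this from a result about the genus $1$ phase $g^\circ$ of Section~\ref{sec:g1}, whose critical points are $\mu^\circ,\beta^\circ,\bar\beta^\circ$. A superscript $\circ$ on any other quantity means that it is formed from $g^\circ,\mu^\circ,\beta^\circ$ in place of $g,\mu,\beta$, with $y_z^\circ=0$ and $(\psi_z^\circ)^2=-\ii(g^\circ)''(z^\circ)$.

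\begin{theorem}\label{thm:one}
Let $K>0$. As $t\to+\infty$,
\[
q(x,t)=Q_0^\circ+\frac{Q_1^\circ}{\sqrt t}+\ord\bigl(t^{2\abs{\Im\tilde\nu^\circ}-1}\ln t\bigr),
\]
uniformly for those $\xi$ in a small fixed neighborhood of $\xi_0$ for which $t\abs{\Im g^\circ(\beta^\circ)}\le K$.
\end{theorem}

\begin{comments}
Theorem~\ref{thm:main} is related to \cite[Theorem 2.1]{BLS25} as follows. References to \cite{BLS25} are to its arXiv version.
\begin{enumerate}[\textbullet]
\item The error term there is $\ord(F^2+t\abs{\alpha-\beta}^2)$, where
\[
F=t^{\abs{\Im\tilde\nu}}(\ln t)^{\abs{\Im\tilde\nu}+2}\bigl(t\abs{\alpha-\beta}^2\abs{\ln\abs{\alpha-\beta}}+t^{-1/2}\bigr).
\]
Since $F^2\ge t^{2\abs{\Im\tilde\nu}-1}(\ln t)^4$ for large $t$, it follows from ours. The zone and the term $Q_0$ are the same.

\item In the notation of \cite{BLS25}, with all functions evaluated at $\beta$, we have $Y_\beta t^{\ii\tilde\nu\sigma_3/2}=\mmod\Lambda_\beta^{\sigma_3}(ab)^{\sigma_3/2}$. The middle matrix in \eqref{eq:T} equals $(ab)^{\sigma_3/2}m_1^Y(ab)^{-\sigma_3/2}$, by the reflection formula for $\Gamma$ and the identity $r^*=ab\,\eul^{2\pi\tilde\nu}$. Hence
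\[
T_\beta=\psi_\beta^{-1}\,Y_\beta t^{\ii\tilde\nu\sigma_3/2}m_1^Yt^{-\ii\tilde\nu\sigma_3/2}Y_\beta^{-1}.
\]
This formula is printed in \cite{BLS25} with an overall minus sign, which should be dropped. The jump $\mmod(m^\beta)^{-1}$ used there requires a counterclockwise circle, but in \cite[Lemma 6.8]{BLS25} its integral is evaluated with the opposite sign. The pointwise expansion in the proof of that lemma gives our sign.

\item In \cite{BLS25}, $T_\mu$ is the coefficient of $t^{-1/2}$ contributed by the circle around $\mu$, and it is expressed through auxiliary functions from \cite{BLS22}. We compute this coefficient directly, in the same normalization as $T_\beta$. We have not compared \eqref{eq:T} term by term with the expression in \cite{BLS22}.
\end{enumerate}
\end{comments}

The functions $\Im g^\circ(\beta^\circ)$ and $\tilde\nu^\circ-\tilde\nu_0$ are smooth in $\xi$ and vanish at $\xi_0$. Theorem~\ref{thm:one} therefore covers a strip on both sides of the critical ray.

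\begin{corollary}
Uniformly in any strip $\abs{x-\xi_0t}\le K$,
\[
q(x,t)=Q_0^\circ+t^{-1/2}Q_1^\circ+\ord\bigl(t^{2\abs{\Im\tilde\nu_0}-1}\ln t\bigr).
\]
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $f^*(k)=\overline{f(\bar k)}$ and
\[
\sigma_2=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Lo(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad
\Up(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
Subscripts $+$ and $-$ denote boundary values from the left and from the right of a contour. The segments $\Sigma_j=[\bar E_j,E_j]$ are oriented upward, and $\Sigma=\Sigma_1\cup\Sigma_2$. We let $\mathfrak a$ be a fixed counterclockwise loop close to $\Sigma_1$. The functions
\[
\nu_j(k)=\Bigl(\frac{k-E_j}{k-\bar E_j}\Bigr)^{1/4},\qquad
\tilde w(k)=\prod_{j=1}^2\sqrt{(k-E_j)(k-\bar E_j)}
\]
are analytic off $\Sigma$, with $\nu_j\to1$ and $\tilde w\sim k^2$ at infinity. Thus $\nu_{j+}=\ii\nu_{j-}$ on $\Sigma_j$, and $\tilde w<0$ on $(-1,1)$. Finally, $\theta(k)=2k^2+\xi k$. Positive constants $c,C$ are independent of $(x,t)$.

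\subsection{Set-up}
Let $\Phi_1,\Phi_2$ be the Jost solutions of the Lax pair, normalized at $x=-\infty$ and $x=+\infty$, and let $\Phi_j^{(l)}$ be their columns. We use the following facts from \cite[Sections 2.3--2.5]{BLS21} and \cite[Section 3.1]{BLS22}.
\begin{enumerate}[(J1)]
\item $\Phi_j$ is analytic in $\C\setminus\Sigma_j$, with $\det\Phi_j=1$, $\Phi_j=\sigma_2\Phi_j^*\sigma_2$, and
\[
\Phi_{j+}=\Phi_{j-}\begin{pmatrix}0&\ii\eul^{\ii\phi_j}\\ \ii\eul^{-\ii\phi_j}&0\end{pmatrix}\quad\text{on }\Sigma_j.
\]
It continues analytically across the interior of $\Sigma_j$ from either side. Near an endpoint $E$, the function $(k-E)^{1/4}\Phi_j$ is analytic in $(k-E)^{1/2}$.
\item $\Phi_2=\Phi_1\left(\begin{smallmatrix}a^*&b\\-b^*&a\end{smallmatrix}\right)$, where $a,b$ are independent of $(x,t)$ and analytic off $\Sigma$, and $aa^*+bb^*=1$. As $k\to\infty$, both $a-1$ and $b$ are $\ord(k^{-1}\eul^{4C_0\abs{\Im k}})$.
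\item Put $\Phi^+=(\Phi_1^{(1)}/a,\ \Phi_2^{(2)})$ and $\Phi^-=(\Phi_2^{(1)},\ \Phi_1^{(2)}/a^*)$. As $k\to\infty$ with $\Im k\ge0$, we have $a\to1$ and $\Phi^+\eul^{\ii t\theta\sigma_3}\to I$, and
\[
q(x,t)=2\ii\lim_{k\to\infty}k\,(\Phi^+\eul^{\ii t\theta\sigma_3})_{12}.
\]
\end{enumerate}
Property (J1) holds for all $t\ge0$ because $\Phi_j$ is the explicit plane wave eigenfunction at $((-1)^jC_0,0)$, multiplied on the left by a transfer matrix of the Lax pair, and the transfer matrix is entire in $k$.

With $r=b^*/a$, property (J2) gives $1+rr^*=1/(aa^*)$ and
\begin{equation}\label{eq:rel}
\begin{aligned}
\Phi^+&=\Phi_2\Lo(r),&\qquad\Phi_1a^{-\sigma_3}&=\Phi^+\Up(-ab),\\
\Phi^-&=\Phi_2\Up(-r^*),&\Phi_1(a^*)^{\sigma_3}&=\Phi^-\Lo(a^*b^*).
\end{aligned}
\end{equation}

\subsection{The $g$-function and the assumptions}\label{sec:g}
Let $\varrho(k)=\sqrt{(k-\alpha)(k-\beta)}\sim k$, with a cut along $[\beta,\alpha]$. The $g$-function of \cite[Section 3.3]{BLS22} is given by
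\begin{equation}\label{eq:g}
g(k)=\int_{E_2}^kg'(s)\,\dd s,\qquad g'=\frac{4(k-\mu)\varrho\varrho^*}{\tilde w},\qquad\mu\in\R,
\end{equation}
in the plane cut along $\Sigma$ and along an arc through $\bar\alpha,\bar\beta,\mu,\beta,\alpha$. Among its defining properties are
\begin{equation}\label{eq:gcond}
g'=4k+\xi+\ord(k^{-2})\quad(k\to\infty),\qquad\oint_{\mathfrak a}g'\,\dd k=0,
\end{equation}
and the reality of $g_+(\beta)$, of $\Omega_1=g(E_1)$, and of $g^{(0)}=\lim_{k\to\infty}(g-\theta)$. We use nothing else about it. We write $\mu_0,\beta_0$ for the values of $\mu,\beta$ at $\xi_0$.

\begin{assumptions*}\leavevmode
\begin{enumerate}[({A}1)]
\item The function $\nu_1a$ has no zeros in $\Im k\ge0$. This includes its boundary values on $\Sigma$ and its limit at $E_1$.
\item The functions $\mu,\alpha,\beta$ are continuous on $[\xi_0,\xi_0']$, with $\alpha=\beta$ only at $\xi_0$, and $\Im\beta_0>0$. At $\xi_0$ the level set $\Im g=0$ contains a smooth simple curve $\gamma=\bar\gamma$ that comes from infinity, passes through $\bar\beta_0,\mu_0,\beta_0$, and returns to infinity. It meets $\R$ only at $\mu_0$, avoids $\Sigma$, and has $\Sigma_1$ on its left and $\Sigma_2$ on its right.
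\item The function $a^*$ has no zeros on the arc of $\gamma$ from $\mu_0$ to $\beta_0$, and $\abs{\Im\tilde\nu_0}<1/2$.
\end{enumerate}
\end{assumptions*}

\begin{remark*}
These assumptions spell out the setting of \cite{BLS22,BLS25}. The first is the generic solitonless case. The second describes the configuration that is fixed there by figures and used to place the contours. The first half of (A3) is needed to define $\tilde\nu$. If $A_1=A_2=A>1$, then $\xi_0=0$, and on that ray $g=2\tilde w$, $\beta_0=\ii\sqrt{A^2-1}$, and $\gamma=\ii\R$.
\end{remark*}

Choose a symmetric, simply connected neighborhood $\mathcal O$ of the arc of $\gamma$ from $\bar\beta_0$ to $\beta_0$ that avoids $\Sigma$ and the zeros of $aa^*$. The function
\[
\chi=\frac1{2\pi}\ln(1+rr^*),
\]
taken real on $\R$, continues analytically to $\mathcal O$, and $\tilde\nu=\chi(\beta)$. Near $z=\beta$ and $z=\mu$ we use the analytic functions
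\begin{equation}\label{eq:stokes}
(s_1,s_2,n)=\begin{cases}(r,\ r^*,\ \chi),&z=\beta,\\ (-r,\ ab,\ -\chi),&z=\mu.\end{cases}
\end{equation}
In both cases $1+s_1s_2=\eul^{2\pi n}$. With $g_1=g'/\varrho$, which is analytic near $\beta$, set
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_\beta^2&=-\ii\Bigl(g_1(\beta)+\frac{\beta-\alpha}2g_1'(\beta)\Bigr),&\qquad y_\beta&=-\ii\sqrt t\,\frac{g_1(\beta)(\beta-\alpha)}{2\psi_\beta},\\
\psi_\mu&=\eul^{\ii\pi/4}\abs{g''(\mu)}^{1/2},&y_\mu&=0.
\end{aligned}
\end{equation}
Since $g''(\mu)=4\abs{\varrho(\mu)}^2/\tilde w(\mu)<0$, we have $\psi_\mu^2=-\ii g''(\mu)$. The root $\psi_\beta$ is chosen continuous in $\xi$ and such that, at $\xi_0$, the curve $\gamma$ leaves $\beta_0$ toward $\mu_0$ in the direction $\eul^{-3\pi\ii/4}/\psi_\beta$. This is the branch used in \cite{BLS25}. The same rules fix $\psi_z^\circ$.

\subsection{A phase of genus $1$}\label{sec:g1}
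If $p$ is a polynomial of degree at most two, then $p$ is determined by the three numbers
\begin{equation}\label{eq:three}
\oint_{\abs k=R_0}\frac{p\,\dd k}{k\tilde w},\qquad\oint_{\abs k=R_0}\frac{p\,\dd k}{\tilde w},\qquad\oint_{\mathfrak a}\frac{p\,\dd k}{\tilde w},
\end{equation}
where $R_0$ is large and fixed. Indeed, the first two vanish only if $p$ is constant, and $\oint_{\mathfrak a}\dd k/\tilde w\ne0$. Hence there is exactly one cubic $P^\circ=4k^3+\cdots$ for which $P^\circ/\tilde w$ satisfies \eqref{eq:gcond}. It is real by uniqueness, and it is affine in $\xi$. We define
\[
g^\circ(k)=\int_{E_2}^k\frac{P^\circ(s)}{\tilde w(s)}\,\dd s.
\]
The periods around both cuts vanish. So $g^\circ$ is analytic in $\C\setminus\Sigma$ and $g^\circ(\bar E_j)=g^\circ(E_j)$. It follows that $(g^\circ)^*=g^\circ$, that $\Omega_1^\circ=g^\circ(E_1)$ and $g^{(0)\circ}=\lim(g^\circ-\theta)$ are real, and that
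\begin{equation}\label{eq:gjump}
g^\circ_++g^\circ_-=2\Omega_1^\circ\ \text{ on }\Sigma_1,\qquad g^\circ_++g^\circ_-=0\ \text{ on }\Sigma_2.
\end{equation}
At $\xi_0$ we have $g^\circ=g$. For $\xi$ near $\xi_0$, the cubic $P^\circ$ therefore has simple roots $\mu^\circ\in\R$, $\beta^\circ$, $\bar\beta^\circ$ close to $\mu_0,\beta_0,\bar\beta_0$.

\begin{lemma}\label{lem:compare}
Let $\eps=\abs{\alpha-\beta}$ and $z\in\{\mu,\beta\}$. As $\xi\downarrow\xi_0$,
\begin{gather*}
\abs{z-z^\circ}+\abs{\psi_z-\psi_z^\circ}=\ord(\eps),\qquad
\abs{g^{(0)}-g^{(0)\circ}}+\abs{\Omega_1-\Omega_1^\circ}=\ord(\eps^2),\\
g_+(z)-g^\circ(z^\circ)=\ord(\eps^2\abs{\ln\eps}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\kappa=(\alpha+\beta)/2$ and $P=4(k-\mu)(k-\kappa)(k-\bar\kappa)$. From $\varrho^2=(k-\kappa)^2-(\alpha-\beta)^2/4$ we get, for all $k$,
\[
\abs{\varrho(k)-(k-\kappa)}\le\frac{C\eps^2}{\eps+\abs{k-\kappa}}.
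\]
Thus $\tilde wg'=P+\ord(\eps^2)$ on the contours in \eqref{eq:three}. Both $g'$ and $P^\circ/\tilde w$ satisfy \eqref{eq:gcond}, so the three numbers \eqref{eq:three} for $p=P-P^\circ$ are $\ord(\eps^2)$. Hence the coefficients of $P-P^\circ$ are $\ord(\eps^2)$. As the roots are simple, $\mu-\mu^\circ$ and $\kappa-\beta^\circ$ are $\ord(\eps^2)$. This proves the bound on $z-z^\circ$, and the bound on $\psi_z-\psi_z^\circ$ follows from \eqref{eq:g} and \eqref{eq:psi}.

We have also shown that
\[
\abs{g'-(g^\circ)'}\le\frac{C\eps^2}{\abs{\tilde w(k)}\,(\eps+\abs{k-\kappa})},\qquad\abs k\le R_0,\quad\Im k\ge0.
\]
The function $k^2(g'-(g^\circ)')$ is analytic at infinity, so it is $\ord(\eps^2)$ for $\abs k\ge R_0$ by the maximum principle. Now integrate from $E_2$. Paths to $\infty$, $E_1$, and $\mu$ can be kept at a fixed distance from $\kappa$ and give $\ord(\eps^2)$. A path to $\beta$ gives $\ord(\eps^2\abs{\ln\eps})$. Finally, $g^\circ(z)-g^\circ(z^\circ)=\ord(\eps^2)$ because $z^\circ$ is a critical point.
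\end{proof}

\subsection{A scalar function}\label{sec:D}
In this subsection $(\mu,\beta)\in\R\times\C$ is any pair close to $(\mu_0,\beta_0)$. Let $\gamma_+$ be an arc from $\mu$ to $\beta$ in the upper half of $\mathcal O$, close to $\gamma$. Let $\gamma_-$ be the conjugate arc from $\mu$ to $\bar\beta$. Put
\begin{equation}\label{eq:Delta}
\Delta(k)=\exp\biggl\{-\ii\biggl(\int_{-\infty}^\mu+\int_{\gamma_+}+\int_{\gamma_-}\biggr)\frac{\chi(s)}{s-k}\,\dd s\biggr\}.
\end{equation}
This is the function $\delta_2$ of \cite{BLS25}, and $\Delta^*=1/\Delta$. Moving $\gamma_\pm$ inside $\mathcal O$ changes $\Delta$ only in the region that is swept out.

For a real number $\omega_1$, define $u$ on $\Sigma$ by $u=u^*$ and
\[
u=\begin{cases}2\omega_1-\ii\ln\bigl((\nu_1a)_+(\nu_1a)_-\Delta^2\eul^{\ii\phi}\bigr)&\text{on }\Sigma_1\cap\{\Im k>0\},\\
-\ii\ln(\nu_1^2\Delta^2)&\text{on }\Sigma_2,\end{cases}
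\]
with continuous logarithms. This is consistent on $\Sigma_2$ because $\abs{\nu_1\Delta}=1$ at $k=1$. The integrals $\int_\Sigma u\,\dd s/\tilde w_+$ and $\int_{\Sigma_1}\dd s/\tilde w_+$ are purely imaginary, and the second is nonzero. We fix $\omega_1$ so that the first one vanishes, and we set
\begin{equation}\label{eq:D}
\tilde h(k)=\frac{\tilde w(k)}{2\pi\ii}\int_\Sigma\frac{u(s)\,\dd s}{\tilde w_+(s)(s-k)},\qquad\cD=\nu_1\Delta\eul^{-\ii\tilde h}.
\end{equation}
Then $\tilde h=\tilde h^*$ has a real limit $\tilde h(\infty)$, and $\tilde h_++\tilde h_-=u$ on $\Sigma$. To the left of $\gamma_+\cup\gamma_-$ we also use
\[
\cD_1=a\cD\quad(\Im k>0),\qquad\cD_1=\cD/a^*\quad(\Im k<0).
\]

\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}[\rm(a)]
\item $\cD^*=1/\cD$, and $\cD\to\eul^{-\ii\tilde h(\infty)}$ as $k\to\infty$. On the three arcs in \eqref{eq:Delta}, $\cD_+=\cD_-/(aa^*)$. In particular, $\cD_1$ has no jump across $\R$.
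\item $\cD_1^{\pm1}$ is bounded near $\Sigma_1$ and $\cD^{\pm1}$ is bounded near $\Sigma_2$. Moreover,
\[
\cD_{1+}\cD_{1-}=\eul^{-2\ii\omega_1-\ii\phi}\ \text{ on }\Sigma_1,\qquad\cD_+\cD_-=1\ \text{ on }\Sigma_2.
\]
\item Let $z\in\{\mu,\beta\}$. The function $(k-z)^{\ii n(k)}\cD(k)$, taken to the right of $\gamma_+\cup\gamma_-$, extends analytically and without zeros to a disk of fixed radius about $z$. This extension, $\omega_1$, and $\tilde h(\infty)$ depend smoothly on $(\mu,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The jump relations in (a) and (b) follow from the Plemelj formula and the definition of $u$. By (J2), $\chi$ is analytic and $\ord(k^{-2})$ in a half-strip around the far part of the negative axis. Hence $\Delta\to1$ uniformly at infinity.

By (J1) and (A1), $u$ is H\"older continuous on $\Sigma$, endpoints included, except for a logarithmic singularity at $-1$, where $\chi$ has a jump. So $\tilde h$ is bounded near $\Sigma$ away from $-1$; see \cite[Sections 22 and 29]{Mu}. This gives the bounds in (b) except at $-1$.

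The segment $\Sigma_1$ divides a small disk about $-1$ into two halves. On each half $\cD_1$ has an analytic logarithm $f$ with $f^*=-f$. In each quarter of the disk, $f$ is built from bounded functions and Cauchy integrals of $L^2$ densities, so it lies in the Smirnov class $E^2$. On the upper half of the diameter, $f_++f_-$ is an imaginary constant $f_0$. By symmetry it is the same constant on the lower half. By Morera's theorem, $f$ on the left and $f_0-f$ on the right form one analytic function in the disk. Hence $f$ is bounded.

For (c), take a fixed point $s_0$ near $z$ on an arc that ends at $z$, and write
\[
\int_{s_0}^z\frac{\chi(s)}{s-k}\,\dd s=\chi(k)\ln\frac{k-z}{k-s_0}+\int_{s_0}^z\frac{\chi(s)-\chi(k)}{s-k}\,\dd s.
\]
The last integral is analytic in $(k,z)$. One arc ends at $\beta$, which gives the factor $(k-\beta)^{-\ii\chi(k)}$ in $\Delta$. One arc ends and two begin at $\mu$, which gives $(k-\mu)^{\ii\chi(k)}$. A change of $(\mu,\beta)$ alters $\ln\Delta$ on $\Sigma$ by a smooth function of $(k,\mu,\beta)$. Therefore $\omega_1$, and $\tilde h$ away from $\Sigma$, vary smoothly as well.
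\end{proof}

By (c) we may define the nonzero constants
\begin{equation}\label{eq:Dz}
\cD_z=\lim_{s\downarrow0}s^{\ii n(z)}\,\cD(z+s/\psi_z),\qquad z\in\{\mu,\beta\}.
\end{equation}
They are smooth functions of $(\mu,\beta,\psi_z)$.

\section{Transformation of the RH problem}\label{sec:transform}

From here through Section~\ref{sec:q} we prove Theorem~\ref{thm:one}. \emph{Only the genus $1$ phase occurs in this part, and we omit the superscript $\circ$.}

\subsection{The contour}
First let $\xi=\xi_0$. Along $\gamma$ the function $g$ is real, and its only critical points are the three simple saddles. Since $g''(\mu)<0$, as we move upward $g$ increases until $\bar\beta$, decreases until $\mu$, increases until $\beta$, and then decreases. By the Cauchy--Riemann equations, $\Im g>0$ just to the left of $\gamma$ where $g$ increases, and just to the right where $g$ decreases.

Let $X$ be a curve that follows $\gamma$ closely on the side where $\Im g>0$. Near each saddle $z$ it crosses $\gamma$ along the arc $g-g(z)\in\ii[0,\infty)$. Far out, where $g\sim2k^2$, it turns away and follows the rays $\arg k=\pi/4$ and $\arg k=-3\pi/4$. For $\xi$ near $\xi_0$ we move $X$ slightly in fixed neighborhoods of the saddles, so that it still follows the arcs $g-g(z)\in\ii[0,\infty)$. Uniformly in $\xi$,
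\begin{equation}\label{eq:sign}
\Im g(k)\ge c\operatorname{dist}(k,\{\beta,\mu,\bar\beta\})^2-\abs{\Im g(\beta)},\qquad k\in X.
\end{equation}

The curves $X$ and $\bar X$ meet only at the saddles and divide the plane into six regions; see Figure~\ref{fig}. Let $V_j$ be the region that contains $\Sigma_j$. Let $V_+$ be the union of the top region and the lower lens, and let $V_-$ be the union of the bottom region and the upper lens. We take the lenses inside $\mathcal O$, so that $\Phi^\pm$ is analytic on $\overline{V_\pm}$. As $\gamma_\pm$ in \eqref{eq:Delta} we take the left edges of the lenses.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw[thick] plot[domain=-2.4:2.4,samples=70] ({0.32*\x*(\x*\x-2.56)},{\x});
\draw[thick,dashed] plot[domain=-2.4:2.4,samples=70] ({-0.32*\x*(\x*\x-2.56)},{\x});
\draw[very thick] (-2.2,-1.5)--(-2.2,1.5) (2.2,-1.5)--(2.2,1.5);
\foreach \y in {-1.6,0,1.6} \fill (0,\y) circle (1.6pt);
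\node at (.6,1.52) {$\beta$};\node at (.4,0) {$\mu$};\node at (.6,-1.48) {$\bar\beta$};
\node at (0,2.2) {$V_+$};\node at (0,.9) {$V_-$};
\node at (0,-.9) {$V_+$};\node at (0,-2.2) {$V_-$};
\node at (-1.35,0) {$V_1$};\node at (1.35,0) {$V_2$};
\node[left] at (-2.2,0) {$\Sigma_1$};\node[right] at (2.2,0) {$\Sigma_2$};
\node[right] at (2.45,2.4) {$X$};\node[left] at (-2.45,2.4) {$\bar X$};
\end{tikzpicture}
\caption{The curves $X$ (solid) and $\bar X$ (dashed), drawn schematically. There is no jump on the real axis.}\label{fig}
\end{figure}

\subsection{The transformation}
Define
\begin{equation}\label{eq:M}
M=\eul^{-\ii\Xi\sigma_3}\,\Psi\,\eul^{\ii tg\sigma_3},\qquad
\Psi=\begin{cases}\Phi_1\cD_1^{-\sigma_3}&\text{in }V_1,\\ \Phi_2\cD^{-\sigma_3}&\text{in }V_2,\\ \Phi^\pm\cD^{-\sigma_3}&\text{in }V_\pm.\end{cases}
\end{equation}
The function $\cD$ is analytic off $\overline{V_1}\cup\Sigma_2$. On $\partial V_1$, let $\cD$ denote its value from outside $V_1$. Then Lemma~\ref{lem:D}(a) gives
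\begin{equation}\label{eq:D1}
\cD_1=a\cD\ \text{ on }\partial V_1\cap\partial V_+,\qquad\cD_1=\cD/a^*\ \text{ on }\partial V_1\cap\partial V_-.
\end{equation}

\begin{lemma}\label{lem:M}
The function $M$ is analytic off $X\cup\bar X\cup\Sigma$, satisfies $M=\sigma_2M^*\sigma_2$, and has the following properties.
\begin{enumerate}[\rm(a)]
\item $M$ is bounded near $\Sigma$, except that it is $\ord(\abs{k-E}^{-1/4})$ at each endpoint $E$. Its jumps there are
\begin{equation}\label{eq:cutjump}
M_+=M_-\begin{pmatrix}0&\ii\eul^{2\pi\ii\tilde v}\\ \ii\eul^{-2\pi\ii\tilde v}&0\end{pmatrix}\text{ on }\Sigma_1,\qquad
M_+=M_-\begin{pmatrix}0&\ii\\ \ii&0\end{pmatrix}\text{ on }\Sigma_2.
\end{equation}
\item On $X$ the jump matrix is $\Lo(\pm s\cD^{-2}\eul^{2\ii tg})$, where $s=r$ on $\partial V_2$ and $s=a^*b^*$ on $\partial V_1$.
\item $M\to I$ uniformly as $k\to\infty$, and $q=2\ii\eul^{2\ii\Xi}\lim_{k\to\ii\infty}kM_{12}$.
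\end{enumerate}
\end{lemma}

\begin{proof}
Analyticity, the symmetry, and (a) follow from (J1), \eqref{eq:gjump}, and Lemma~\ref{lem:D}. The curve $X$ separates either $V_2$ from $V_+$ or $V_1$ from $V_-$. So (b) follows from \eqref{eq:rel} and \eqref{eq:D1}.

For large $k$ in the upper half-plane, \eqref{eq:rel} gives
\[
M=\eul^{-\ii\Xi\sigma_3}\bigl(\Phi^+\eul^{\ii t\theta\sigma_3}\bigr)\,J\,\bigl(\cD^{-1}\eul^{\ii t(g-\theta)}\bigr)^{\sigma_3},
\]
where $J$ equals $\Lo(-r\eul^{2\ii t\theta})$ in $V_2$, $I$ in $V_+$, and $\Up(-ab\,\eul^{-2\ii t\theta})$ in $V_1$. Since $\Im\theta=(4\Re k+\xi)\Im k$, the bounds in (J2) show that $J\to I$. The last factor tends to $\eul^{\ii\Xi\sigma_3}$. Now (c) follows from (J3) and the symmetry.
\end{proof}

\section{Global parametrix}\label{sec:global}

Let $\tilde M$ be the Riemann surface of $\tilde w$, with upper sheet $\C\setminus\Sigma$. Let $\tilde\zeta$ be the multiple of $\dd k/\tilde w$ with $\oint_{\mathfrak a}\tilde\zeta=1$. Integrating on the upper sheet, put
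\[
\tilde\varphi(k)=\int_{\bar E_2}^k\tilde\zeta,\qquad\tau=2\tilde\varphi(\bar E_1),\qquad\tilde\Theta(\zeta)=\sum_{l\in\Z}\eul^{\pi\ii l^2\tau+2\pi\ii l\zeta}.
\]
Then $\tau$ is the second period of $\tilde\zeta$, and $\Im\tau>0$. Modulo $\Z$, the sum $\tilde\varphi_++\tilde\varphi_-$ equals $\tau$ on $\Sigma_1$ and $0$ on $\Sigma_2$. The function $\tilde\Theta$ is even and $1$-periodic, satisfies $\tilde\Theta(\zeta+\tau)=\eul^{-\pi\ii\tau-2\pi\ii\zeta}\tilde\Theta(\zeta)$, and has simple zeros exactly at $\frac{1+\tau}2+\Z+\tau\Z$.

Let $\nu=\nu_1\nu_2$. The function $\nu^2=(k-E_1)(k-E_2)/\tilde w$ is meromorphic on $\tilde M$ with simple poles at $\bar E_1$ and $\bar E_2$. It equals $1$ at $\infty^+$ and at the point $P_1=(A_1-A_2)/(A_1+A_2)\in(-1,1)$ of the upper sheet. Set
\[
\tilde d=\tilde\varphi(P_1)+\frac{1+\tau}2,\qquad H_\pm(\zeta)=\frac{\tilde\Theta(\zeta+\tilde v\pm\tilde d)}{\tilde\Theta(\zeta\pm\tilde d)},\qquad\varphi_\infty=\tilde\varphi(\infty^+),
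\]
and
\begin{equation}\label{eq:mmod}
\mmod=\frac12\begin{pmatrix}
(\nu+\nu^{-1})\dfrac{H_+(\tilde\varphi)}{H_+(\varphi_\infty)}&(\nu-\nu^{-1})\dfrac{H_+(-\tilde\varphi)}{H_+(\varphi_\infty)}\\[3mm]
(\nu-\nu^{-1})\dfrac{H_-(\tilde\varphi)}{H_-(-\varphi_\infty)}&(\nu+\nu^{-1})\dfrac{H_-(-\tilde\varphi)}{H_-(-\varphi_\infty)}
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:mod}
For every real $\tilde v$, the function $\mmod$ is analytic off $\Sigma$, tends to $I$ at infinity, and has the properties in Lemma~\ref{lem:M}(a). It has determinant $1$, satisfies $\mmod=\sigma_2(\mmod)^*\sigma_2$, and
\begin{equation}\label{eq:Q0}
Q_0=2\ii\eul^{2\ii\Xi}\lim_{k\to\infty}k\,\mmod_{12}.
\end{equation}
It is smooth and $1$-periodic in $\tilde v$. In particular, $\mmod$, its inverse, and their first derivatives in $(k,\tilde v)$ are bounded away from $\Sigma$.
\end{lemma}

\begin{proof}
Abel's theorem for $\nu^2-1$ gives $\varphi_\infty+\tilde\varphi(P_1)\equiv\tau/2$ modulo $\Z+\tau\Z$. So $\varphi_\infty+\tilde d\equiv1/2$, and $H_\pm(\pm\varphi_\infty)$ is finite and nonzero for real $\tilde v$. The off-diagonal entries have the denominator $\tilde\Theta(\tilde\varphi-\tilde d)$. Its only zero is $P_1$, where $\nu-\nu^{-1}$ vanishes too. The diagonal entries have the denominator $\tilde\Theta(\tilde\varphi+\tilde d)$, whose only zero is on the lower sheet. Hence $\mmod$ has no poles.

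The jumps follow from $\nu_+=\ii\nu_-$ and $H_\pm(\zeta+\tau)=\eul^{-2\pi\ii\tilde v}H_\pm(\zeta)$. By Liouville's theorem, $\det\mmod=1$ and the solution with these properties is unique. Uniqueness gives the symmetry. Finally, $\nu-\nu^{-1}\sim-\ii(A_1+A_2)/k$, which gives \eqref{eq:Q0}.
\end{proof}

\section{Local parametrices}\label{sec:local}

Let $z\in\{\mu,\beta\}$, and let $s_1,s_2,n$ be the functions of $k$ in \eqref{eq:stokes}. In a fixed disk about $z$, define a conformal coordinate $\ell$ by
\[
g(k)=g(z)+\tfrac\ii2\ell(k)^2,\qquad\ell'(z)=\psi_z,
\]
and put $\lambda=\sqrt t\,\ell$. Then $X$ and $\bar X$ are mapped to the real and imaginary axes. By the choice of $\psi_z$, the quadrants $S_j$ of the appendix correspond to the following regions. The last column defines $\Phi^z$.
\[
\begin{array}{c|cccc|c}
&S_{-1}&S_0&S_1&S_2&\Phi^z\\ \hline
z=\beta&V_-&V_2&V_+&V_1&\Phi_2\\
z=\mu&V_1&V_+&V_2&V_-&\Phi^+
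\end{array}
\]

By Lemma~\ref{lem:D}(c), $\cD=\ell^{-\ii n}d$ outside $V_1$, where $\ell^{-\ii n}$ is the principal power, $d$ is analytic and nonzero in the disk, and $d(z)=\cD_z$. In both rows of the table, $V_1$ meets $V_+$ along a ray on which $\ell^{-\ii n}$ is continuous. So \eqref{eq:D1} gives $\cD_1=a\ell^{-\ii n}d$ in $V_1$.

Let $C_j$ be the matrices \eqref{eq:C}. We have $s_2\eul^{-2\pi n}=ab$ near $\beta$ and $s_2\eul^{-2\pi n}=r^*$ near $\mu$. Thus \eqref{eq:rel} says that $\Phi^zC_j$ equals $\Phi_1a^{-\sigma_3}$ in $V_1$, $\Phi_2$ in $V_2$, and $\Phi^\pm$ in $V_\pm$. Inserting this in \eqref{eq:M}, we obtain the exact formula
\begin{equation}\label{eq:Mlocal}
M=\eul^{-\ii\Xi\sigma_3}\,\Phi^z\,C_j\,\lambda^{\ii n\sigma_3}\eul^{-\lambda^2\sigma_3/2}\Lambda^{-\sigma_3},\qquad\lambda\in S_j,
\end{equation}
where
\[
\Lambda(k)=d(k)\,t^{\ii n(k)/2}\eul^{-\ii tg(z)},\qquad\Lambda(z)=\Lambda_z.
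\]
With $N$ from Lemma~\ref{lem:pc}, we define
\[
m^z(k)=\mmod(k)\,\Lambda(k)^{\sigma_3}N\bigl(\lambda(k);s_1(k),s_2(k),n(k)\bigr)\,\Lambda(k)^{-\sigma_3}.
\]
Put $\eta=\abs{\Im\tilde\nu}$, which stays below a constant less than $1/2$. Let $\mathbb D_z$ be the disk about $z$ of radius $\rho=1/\ln t$.

\begin{lemma}\label{lem:local}
The function $M(m^z)^{-1}$ is analytic in a neighborhood of $\overline{\mathbb D_z}$. On $\partial\mathbb D_z$,
\begin{equation}\label{eq:match}
m^z(\mmod)^{-1}=I+\frac{B_z(k)}{\sqrt t\,\ell(k)}+\ord(t^{\eta-1}\rho^{-2}),
\end{equation}
where $B_z$ is analytic and $\ord(t^\eta)$ on $\overline{\mathbb D_z}$, and $B_z(z)=\psi_zT_z$.
\end{lemma}

\begin{proof}
By \eqref{eq:Mlocal} and \eqref{eq:N}, in all four quadrants
\[
M(m^z)^{-1}=\eul^{-\ii\Xi\sigma_3}\,\Phi^z\,Z(\lambda)^{-1}\Lambda^{-\sigma_3}(\mmod)^{-1}.
\]
Every factor on the right is analytic in $k$.

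On $\overline{\mathbb D_z}$ we have $\abs{n(k)-n(z)}\ln t\le C$. Also $t\abs{\Im g(z)}\le K$, and $n(\mu)$ is real. Hence $\abs{\Lambda^{\pm2}}\le Ct^\eta$. On the circle, $\abs\lambda\ge c\sqrt t\,\rho\to\infty$. So \eqref{eq:match} follows from \eqref{eq:Nas}, with $B_z=\mmod\Lambda^{\sigma_3}\mm\,\Lambda^{-\sigma_3}(\mmod)^{-1}$.
\end{proof}

In the disk $\mathbb D_{\bar\beta}$ of radius $\rho$ about $\bar\beta$ we use $m^{\bar\beta}=\sigma_2(m^\beta)^*\sigma_2$. By symmetry, Lemma~\ref{lem:local} holds there too, and the residue $T_\beta$ is replaced by $T_{\bar\beta}=\sigma_2\overline{T_\beta}\sigma_2$.

\section{Final steps}\label{sec:final}

\subsection{The error function}
Let $R=M(m^z)^{-1}$ in the three disks, and $R=M(\mmod)^{-1}$ elsewhere. By Lemma~\ref{lem:mod}, $R$ has no jump on $\Sigma$. Its singularities at the endpoints are at most of order $1/2$, so they are removable. By Lemma~\ref{lem:local}, $R$ is analytic in the disks.

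Thus $R$ is bounded, tends to $I$ at infinity, and jumps only on the contour $\Sigma_R$ formed by the three circles and the parts of $X\cup\bar X$ outside them. Write $R_+=R_-(I+\hat w)$. We orient the circles clockwise, so that $I+\hat w=m^z(\mmod)^{-1}$ on $\partial\mathbb D_z$.

On $X\cap\Sigma_R$, Lemma~\ref{lem:D} gives $\abs{\cD^{-2}}\le C\rho^{-C}$, and (J2) gives $\abs s\le C\eul^{C\abs k}$ for the coefficient in Lemma~\ref{lem:M}(b). By \eqref{eq:sign}, the $L^1$, $L^2$, and $L^\infty$ norms of $\hat w$ there are $\ord(\eul^{-ct\rho^2})$, which is smaller than any power of $1/t$. The same holds on $\bar X$ by symmetry. The circles have length $2\pi\rho$, so \eqref{eq:match} and the residue theorem give
\begin{gather}
\norm{\hat w}_\infty\le Ct^{\eta-1/2}\ln t,\qquad\norm{\hat w}_2^2\le Ct^{2\eta-1}\ln t,\label{eq:w}\\
-\frac1{2\pi\ii}\int_{\Sigma_R}\hat w\,\dd k=\frac{T_\mu+T_\beta+T_{\bar\beta}}{\sqrt t}+\ord(t^{\eta-1}\ln t).\label{eq:wint}
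\end{gather}

\subsection{Asymptotics of $q$}\label{sec:q}
Let $\mathcal C$ be the Cauchy operator of $\Sigma_R$. This contour is connected, and its length inside any disk is at most a fixed multiple of the radius. By David's theorem \cite{Da84} (see also \cite{Le18}), the boundary value operator $\mathcal C_-$ is bounded on $L^2(\Sigma_R)$, with a norm that depends only on that multiple.

Cauchy's formula gives $R=I+\mathcal C(R_-\hat w)$. Hence $R_--I\in L^2$ and
\[
\norm{R_--I}_2\le C\norm{\hat w}_2+C\norm{\hat w}_\infty\norm{R_--I}_2.
\]
Since $\norm{\hat w}_\infty\to0$, we get $\norm{R_--I}_2\le C\norm{\hat w}_2$ for large $t$. By the Cauchy--Schwarz inequality, \eqref{eq:w}, and \eqref{eq:wint},
\[
\lim_{k\to\ii\infty}k(R-I)=-\frac1{2\pi\ii}\int_{\Sigma_R}R_-\hat w\,\dd k=\frac{T_\mu+T_\beta+T_{\bar\beta}}{\sqrt t}+\ord(t^{2\eta-1}\ln t).
\]
For large $k$ we have $M=R\,\mmod$, and $(T_{\bar\beta})_{12}=-\overline{(T_\beta)_{21}}$. Theorem~\ref{thm:one} now follows from Lemma~\ref{lem:M}(c) and \eqref{eq:Q0}.\qed

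\subsection{Return to the genus $3$ parameters}
We restore the superscript $\circ$ and prove Theorem~\ref{thm:main}. Put $\eps=\abs{\alpha-\beta}$ and $\eta=\abs{\Im\tilde\nu}$. In $\mathbb S$ we have $\eps\le Kt^{-1/2-\delta}$. So $t\eps^2\abs{\ln\eps}\to0$, and $\xi\to\xi_0$ by (A2).

Since $g_+(\beta)$ is real, Lemma~\ref{lem:compare} gives $t\abs{\Im g^\circ(\beta^\circ)}\to0$. Thus Theorem~\ref{thm:one} applies. Also $\tilde\nu-\tilde\nu^\circ=\ord(\eps)$, so its error term is $\ord(t^{2\eta-1}\ln t)$. It remains to compare the coefficients.

Set $\epsilon_t=t^{-1}+t\eps^2$. Considering separately $\eps\ge1/t$ and $\eps<1/t$, we find
\[
\eps\le\epsilon_t,\qquad t\eps^2\abs{\ln\eps}\le\epsilon_t\ln t.
\]
Lemmas~\ref{lem:compare} and~\ref{lem:D}(c) then give
\[
\abs{\Xi-\Xi^\circ}+\abs{\tilde v-\tilde v^\circ}=\ord(\epsilon_t),\qquad\Lambda_z/\Lambda_z^\circ=1+\ord(\epsilon_t\ln t).
\]
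By Lemma~\ref{lem:mod}, the differences $Q_0-Q_0^\circ$ and $\mmod(z)-(\mmod)^\circ(z^\circ)$ are $\ord(\epsilon_t)$. The numbers $\psi_z,\mm_{12},\mm_{21}$ change by $\ord(\eps)$.

Finally, $y_z=\ord(\sqrt t\,\eps)$, so $\eul^{\pm y_z^2}=1+\ord(\epsilon_t)$. The diagonal part of the middle matrix in \eqref{eq:T} commutes with $\Lambda_z^{\sigma_3}$ and contributes $\ord(\sqrt t\,\eps)$. The off-diagonal part is multiplied by $\Lambda_z^{\pm2}=\ord(t^\eta)$. Therefore
\[
\frac{\abs{Q_1-Q_1^\circ}}{\sqrt t}\le C\eps+Ct^{\eta-1/2}\,\epsilon_t\ln t\le C\epsilon_t,
\]
because $\eta$ stays below a constant less than $1/2$. This proves \eqref{eq:main}.\qed

\appendix
\section{An exactly solvable RH problem}

We derive the parabolic cylinder model of \cite{Its81,DZ93} in a form that shows its analytic dependence on the parameters. Let $s_1,s_2,n\in\C$ satisfy $1+s_1s_2=\eul^{2\pi n}$ and $\abs{\Im n}<1$. For $j=-1,0,1,2$, let $S_j$ be the quadrant $(j-1)\frac\pi2<\arg\lambda<j\frac\pi2$. Set
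\begin{equation}\label{eq:C}
C_{-1}=\Up(-s_2),\quad C_0=I,\quad C_1=\Lo(s_1),\quad C_2=\Lo(s_1)\Up(-s_2\eul^{-2\pi n}).
\end{equation}
Let $\mm$ be the off-diagonal matrix with entries
\begin{equation}\label{eq:m}
\mm_{12}=\frac{s_2\,2^{\ii n}\eul^{-\pi n}\,\Gamma(1-\ii n)}{2\sqrt\pi},\qquad\mm_{21}=\frac{\ii s_1\,2^{-\ii n}\,\Gamma(1+\ii n)}{2\sqrt\pi}.
\end{equation}
The reflection formula gives $\mm_{12}\mm_{21}=\ii n/2$.

\begin{lemma}\label{lem:pc}
There is a matrix $Z(\lambda)$ of determinant $1$, entire in $\lambda$ and analytic in $(s_1,s_2,n)$, such that the function
\begin{equation}\label{eq:N}
N(\lambda;s_1,s_2,n)=Z(\lambda)\,C_j\,\lambda^{\ii n\sigma_3}\eul^{-\lambda^2\sigma_3/2},\qquad\lambda\in S_j,
\end{equation}
satisfies
\begin{equation}\label{eq:Nas}
N=I+\frac{\mm}\lambda+\ord(\lambda^{-2}),\qquad\lambda\to\infty,
\end{equation}
uniformly in $\arg\lambda$ and locally uniformly in the parameters.
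\end{lemma}

\begin{proof}
The parabolic cylinder function $D_p(\zeta)$ is entire in $(p,\zeta)$. For $\abs{\arg\zeta}\le\pi/2$ it satisfies $D_p(\zeta)=\zeta^p\eul^{-\zeta^2/4}(1+\ord(\zeta^{-2}))$, locally uniformly in $p$. Moreover,
\[
D_p(\zeta)=\eul^{\pi\ii p}D_p(-\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-p)}\eul^{\pi\ii(p+1)/2}D_{-p-1}(-\ii\zeta);
\]
see \cite[Sections 16.5--16.52]{WW}. For $f_{j,p}(\lambda)=2^{-p/2}\eul^{\pi\ii jp/2}D_p(\ii^{-j}\sqrt2\,\lambda)$, these facts become
\begin{gather}
f_{j,p}=\lambda^p\eul^{-(-1)^j\lambda^2/2}\bigl(1+\ord(\lambda^{-2})\bigr),\qquad\abs{\arg\lambda-j\tfrac\pi2}\le\tfrac\pi2,\label{eq:fas}\\
f_{j+2,p}-f_{j,p}=\frac{\sqrt\pi\,2^{-p}\,\ii^j\eul^{\pi\ii(j+1)p}}{\Gamma(-p)}\,f_{j+1,-p-1}.\label{eq:fcon}
\end{gather}
Define the columns
\[
c_j=\begin{pmatrix}f_{j,-\ii n}\\ \mm_{21}f_{j,-\ii n-1}\end{pmatrix}\quad(j\text{ odd}),\qquad
c_j=\begin{pmatrix}\mm_{12}f_{j,\ii n-1}\\ f_{j,\ii n}\end{pmatrix}\quad(j\text{ even}).
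\]
Apply \eqref{eq:fcon} with $j=-2,-1,0$, and use \eqref{eq:m} and $\mm_{12}\mm_{21}=\ii n/2$. This gives
\[
c_0-c_{-2}=s_2c_{-1},\qquad c_1-c_{-1}=s_1c_0,\qquad c_2-c_0=-s_2\eul^{-2\pi n}c_1.
\]
Let $Z=(c_{-1},c_0)$. Then
\[
ZC_{-1}=(c_{-1},c_{-2}),\qquad ZC_1=(c_1,c_0),\qquad ZC_2=(c_1,c_2).
\]
So in $S_j$ the columns of $ZC_j$ are $c_{j-1}$ and $c_j$, with the odd index first. Formula \eqref{eq:fas} applies to both of them and yields \eqref{eq:Nas}. Finally, $\det Z=\det N$ is entire and tends to $1$, so it equals $1$.
\end{proof}

\end{document}
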